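\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmnn}{Theorem}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Wg}{\mathrm{Wg}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\fc}{\mathfrak{c}}

\title[Partial Transposes and Strong Asymptotic Freeness]{Partial Transposes and Strong Asymptotic Freeness for Unitarily Invariant Random Matrices}
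\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the partial transposes of a strongly convergent, unitarily invariant family of random matrices are strongly asymptotically free exactly when any two of the underlying entry permutations agree on a vanishing proportion of the entries. The block sizes are arbitrary. This extends a theorem of Mingo and Popa from Wishart matrices to unitarily invariant ensembles, and from traces to operator norms. When the condition fails, we show that outliers can occur.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Partial transposes came to random matrix theory from quantum information theory, where positivity of the partial transpose is a basic test for entanglement. The outcome of this test is decided by one extreme eigenvalue, which a limit distribution does not determine. This paper is about extreme eigenvalues, and more generally about norms of polynomials, for families of partial transposes.

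Let $M=bd$ and write an $M\times M$ matrix as a $b\times b$ array $X=[X_{uv}]$ of $d\times d$ blocks. Its partial transpose is $X^{\Gamma(b,d)}=[X_{uv}^\top]$, and its left partial transpose is $[X_{vu}]$. We shall use a definition that includes both. Put $[M]=\{0,\dots,M-1\}$, and let $\sS,\sT$ be sets of non-negative integers such that addition is a bijection from $\sS\times\sT$ onto $[M]$. Then $\C^M=\C^\sS\otimes\C^\sT$, and transposition of the second factor is called a \emph{partial transpose}. It has the form $[X^\sigma]_{ij}=[X]_{\sigma(i,j)}$ for a permutation $\sigma$ of $[M]^2$. We write
\[
s(\sigma)=\#\sS,\qquad t(\sigma)=\#\sT,\qquad
\fc(\sigma,\tau)=\#\{(i,j):\ \sigma(i,j)=\tau(i,j)\}.
\]
For $\Gamma(b,d)$ one takes $\sT=[d]$ and $\sS=d\cdot[b]$; exchanging the two sets gives the left partial transpose. Writing indices in a mixed radix shows that the definition also includes the transposition of any set of factors in $\C^{d_1}\otimes\dots\otimes\C^{d_k}$.

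For one partial transpose of a Wishart matrix, limit distributions were found in \cite{aubrun} and \cite{bn}, and the extreme eigenvalues in the semicircular regime in \cite{aubrun} and \cite{fs}. Unitarily invariant matrices with one tensor factor of fixed dimension are treated in \cite{anv} and \cite{nechita}. Mingo and Popa discovered that transposes \cite{mp-t} and partial transposes \cite{mp1} produce asymptotic freeness. In \cite{mp2} they proved that two partial transposes $\sigma,\tau$ of a Wishart matrix, with different block sizes, are asymptotically free if and only if $\fc(\sigma,\tau)=o(M^2)$. Haar unitaries were then studied in \cite{mps1} and \cite{mps2}, and multipartite Wishart matrices in \cite{py}. For general unitarily invariant ensembles, asymptotic freeness is proved in \cite{mp3} and \cite{np} for partial transposes that come from one common tensor decomposition. All these freeness results concern normalized traces, and \cite{np} leaves strong convergence for future work.

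Throughout, $M=M_N$ is strictly increasing, and a $C^*$-probability space is a unital $C^*$-algebra with a faithful tracial state. Tuples $X_N$ of $M\times M$ matrices \emph{converge strongly} to a tuple $y$ in such a space $(\cA,\varphi)$ if
\[
\tr P(X_N)\to\varphi(P(y))\qquad\text{and}\qquad \|P(X_N)\|\to\|P(y)\|
\]
for every $*$-polynomial $P$. Several tuples are \emph{strongly asymptotically free} if they converge jointly and strongly to $*$-free tuples. A random tuple $A_N$ is \emph{unitarily invariant} if simultaneous conjugation by any fixed unitary preserves its law. Our main result is the following (see Theorem \ref{thm:main}, which also identifies the limit).

\begin{thmnn}
Let $A_N$ be a unitarily invariant tuple of random matrices that converges strongly, almost surely, to a tuple whose elements are not all scalars. Let $\sigma_{1,N},\dots,\sigma_{n,N}$ be partial transposes such that each $s(\sigma_{k,N})$ and each $t(\sigma_{k,N})$ has a limit in $\mathbb N\cup\{\infty\}$. The following are equivalent:
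\begin{itemize}
\item[(1)] $A_N^{\sigma_{1,N}},\dots,A_N^{\sigma_{n,N}}$ are almost surely strongly asymptotically free;
\item[(2)] they are almost surely asymptotically $*$-free;
\item[(3)] $\fc(\sigma_{k,N},\sigma_{l,N})=o(M_N^2)$ whenever $k\neq l$.
\end{itemize}
\end{thmnn}

Wishart matrices and tuples of independent Haar unitaries satisfy the hypothesis on $A_N$ (see \cite{ht}, \cite{cm}), so the main theorem of \cite{mp2} is a special case of (2)$\Leftrightarrow$(3). No rate of growth is required of the block sizes, and the $\sigma_{k,N}$ need not come from a common tensor decomposition. To our knowledge, (1) is new already for Wishart matrices, and (2)$\Leftrightarrow$(3) is new for general unitarily invariant ensembles.

We also prove a strong freeness criterion for general entry permutations together with deterministic matrices (Theorem \ref{thm:general}). It implies that partial transposes from a common tensor decomposition converge strongly even if (3) fails (Corollary \ref{cor:common}). For arbitrary families this is false: Proposition \ref{prop:outlier} exhibits four partial transposes that produce outliers. We do not describe the joint limit of an arbitrary non-free family.

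The proof treats a random matrix as a multiplication operator on polynomials of low degree. For Gaussian matrix series this method is developed by Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{bknpw}, who sharpen the results of \cite{bbvh}. Deducing convergence of norms from exact relations in an ultraproduct is also a known device; see for instance \cite{shl}. What we add is a model of this kind for Haar conjugation, with errors that remain small after any symmetric permutation of the entries. Such a model is needed because the partial transpose has large completely bounded norm.

There are four further sections. Section \ref{sec:fock} constructs the model and proves the estimates for symmetric entry permutations. Section \ref{sec:count} evaluates the resulting parameters for partial transposes. Section \ref{sec:main} contains the main results. The passage from operator bounds to almost sure convergence is carried out in Section \ref{sec:as}.

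\section{Some estimates for symmetric entry permutations}\label{sec:fock}

We write $\bM_M$ for the $M\times M$ matrices, $E_{ij}$ for the matrix units and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. As in \cite{mp2}, a permutation $\sigma$ of $[M]^2$ is \emph{symmetric} if it commutes with the transpose $\top$. In that case $1^\sigma=1$ and $(X^\sigma)^*=(X^*)^\sigma$. Put $F_{ij}=F^\sigma_{ij}=(E_{ij})^\sigma$. These are again the matrix units, in a different order, so $\sum F_{ij}^*F_{ij}=M\cdot 1$. Define
\begin{gather*}
J_\sigma=\sum_{i,j}F_{ij}\otimes E_{ij},\qquad J'_\sigma=\sum_{i,j}F_{ij}\otimes E_{ji},\\
\varkappa(\sigma)=\frac{\|J_\sigma\|}{M},\qquad \varkappa'(\sigma)=\frac{\|J'_\sigma\|}{M},\qquad
\eta_{\sigma,\tau}(b)=\frac1M\sum_{i,j}(F^\sigma_{ij})^*\,b\,F^\tau_{ij}.
\end{gather*}
The matrices $J_\sigma,J'_\sigma$ are self-adjoint with Hilbert--Schmidt norm $M$, so $\varkappa,\varkappa'\le1$. Note also that $\eta_{\sigma,\sigma}(b)=\tr(b)$ and $\varkappa'(\id)=\varkappa(\top)=1/M$.

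Let $\cF$ be the space of polynomials in commuting variables $z_{ik},w_{ik}$, where $i,k\in[M]$. It carries the Fock inner product, for which $\|1\|=1$ and the adjoints of the multiplication operators are $z_{ik}^*=\partial/\partial z_{ik}$ and $w_{ik}^*=\partial/\partial w_{ik}$. Let $\cF_{p,q}$ be the part of degree $p$ in $z$ and $q$ in $w$. It is identified isometrically with the tensors in $(\C^M\otimes\C^M)^{\otimes(p+q)}$ that are symmetric in the first $p$ and in the last $q$ factors: such a tensor is $\sqrt{p!q!}$ times the symmetric array of coefficients of the polynomial. Each factor has a \emph{row leg} (the index $i$) and a \emph{column leg} (the index $k$).

For $x\in\bM_M$ define operators on $\C^M\otimes\cF$, with summation over all indices:
\begin{align*}
C_\sigma(x)&=\frac1M\sum F_{ij}\,x_{kl}\,z_{ik}w_{jl},\\
\Lambda_\sigma(x)&=\frac1M\sum F_{ij}\,x_{kl}\,z_{ik}z_{jl}^*,\qquad
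\Lambda'_\sigma(x)=\frac1M\sum F_{ij}\,x_{kl}\,w_{jl}w_{ik}^*,\\
Y_\sigma(x)&=C_\sigma(x)+C_\sigma(x^*)^*+\Lambda_\sigma(x)+\Lambda_\sigma'(x).
\end{align*}
Put also $\alpha=M^{-1/2}\sum E_{ik}z_{ik}$ and $\tilde\alpha=M^{-1/2}\sum E_{ki}z_{ik}$, and define $\beta,\tilde\beta$ in the same way with $w$ in place of $z$. Then
\begin{equation}\label{eq:factor}
C_\id(x)=\alpha x\tilde\beta,\quad \Lambda_\id(x)=\alpha x\alpha^*,\quad
C_\top(x)=\beta x^\top\tilde\alpha,\quad \Lambda'_\top(x)=\beta x^\top\beta^*.
\end{equation}

Fix the degree cutoff $L=\lfloor(\log M)^3\rfloor$, and let $\|Z\|_L$ be the norm of the restriction of $Z$ to degrees at most $L$. We assume that $M$ is large and set $\varepsilon_M=L^3M^{-1/4}$. The notation $Z\approx Z'$ means $\|Z-Z'\|_L=O(\varepsilon_M)$, with an absolute constant.

Consider a normally ordered operator
\[
Z=\sum_{\mathbf m,\mathbf n}Z_{\mathbf m,\mathbf n}\otimes\zeta_{m_1}\cdots\zeta_{m_u}\zeta^*_{n_1}\cdots\zeta^*_{n_v},\qquad u,v\le2,
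\]
where the $\zeta$'s run over the variables and the $Z_{\mathbf m,\mathbf n}$ are rectangular matrices. We call the block matrix $[Z_{\mathbf m,\mathbf n}]$ its \emph{kernel}. Since $\sum_n\zeta_n\zeta_n^*$ multiplies a homogeneous polynomial by its degree, factoring $Z$ as a row, the kernel and a column gives
\begin{equation}\label{eq:kernel}
\|Z\|_L\le (L+2)^{(u+v)/2}\,\big\|[Z_{\mathbf m,\mathbf n}]\big\|.
\end{equation}

\begin{lemma}\label{lem:toeplitz}
For symmetric $\sigma,\tau$ and contractions $x,y,b\in\bM_M$:
\begin{itemize}
\item[(i)] $C_\sigma(x)^*\,b\,C_\tau(y)\approx\tr(x^*y)\,\eta_{\sigma,\tau}(b)$;
\item[(ii)] $\alpha^*b\alpha\approx\beta^*b\beta\approx\tr(b)$, \ $\alpha^*b\beta\approx0$, \ and \ $\tilde\alpha^*\tilde\alpha\approx\tilde\beta^*\tilde\beta\approx1$;
\item[(iii)] $\alpha^*b\,C_\sigma(x)\approx x\tilde\beta\,\eta_{\id,\sigma}(b)$ \ and \ $\beta^*b\,C_\sigma(x)\approx x^\top\tilde\alpha\,\eta_{\top,\sigma}(b)$.
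\end{itemize}
\end{lemma}

\begin{proof}
In each case we put the product in normal order, using $[\zeta_m^*,\zeta_n]=\delta_{mn}$, and apply \eqref{eq:kernel}.

(i) The fully contracted term is $\tr(x^*y)\eta_{\sigma,\tau}(b)$. To bound the others, let
\[
Z=\sum (F_{ij}^\sigma)^*\,b\,F^\tau_{i'j'}\otimes E_{i'i}\otimes E_{j'j}.
\]
If $\sigma=\tau=\id$, then $Z$ is the tensor product of $b^\top$ and a flip. In general it differs from this by permutation matrices on the left and on the right, so $\|Z\|\le1$. The term without contractions has kernel $M^{-2}Z\otimes|y\rangle\langle x|$, where $x,y$ are read as vectors of length at most $\sqrt M$. A term with one contraction has as kernel $M^{-2}$ times a partial trace of $Z$ over one copy of $\C^M$, tensored with $yx^*$ or $(x^*y)^\top$. All three kernels have norm at most $1/M$.

(ii) We have $\alpha^*b\alpha=\tr(b)+M^{-1}\sum b_{ii'}E_{kk'}z_{i'k'}z_{ik}^*$. The last kernel is $M^{-1}$ times the tensor product of $b^\top$ and a flip. For $\alpha^*b\beta$ one gets the same kernel and no contracted term. The other relations follow by exchanging $z$ with $w$, or rows with columns.

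(iii) The contracted term in $\alpha^*bC_\sigma(x)$ is
\[
M^{-3/2}\sum E_{ki}\,b\,F_{ij}\,x_{kl}\,w_{jl}=x\tilde\beta\,\eta_{\id,\sigma}(b).
\]
The remainder is $M^{-3/2}\sum E_{\nu\mu}bF_{ij}x_{kl}\,z_{ik}w_{jl}z^*_{\mu\nu}$. The map $\xi\otimes e_\mu\mapsto(e_\mu^\top bF_{ij}\xi)_{i,j}$ is $1\otimes b^\top$ followed by a permutation of coordinates. So the kernel of the remainder has norm at most $M^{-3/2}\|x\|_2\le1/M$. The second relation follows by exchanging $z$ with $w$, which turns $C_\sigma(x)$ into $C_{\sigma\circ\top}(x^\top)$.
\end{proof}

\begin{lemma}\label{lem:gauge}
For any finite family $(y_\nu)$ in $\bM_M$,
\begin{align*}
\Big\|\sum_\nu\Lambda_\sigma(y_\nu)^*\Lambda_\sigma(y_\nu)\Big\|_L&\le\big(\varkappa(\sigma)^2+2L^2M^{-1/2}\big)\Big\|\sum_\nu y_\nu^*y_\nu\Big\|,\\
\Big\|\sum_\nu\Lambda'_\sigma(y_\nu)^*\Lambda'_\sigma(y_\nu)\Big\|_L&\le\big(\varkappa'(\sigma)^2+2L^2M^{-1/2}\big)\Big\|\sum_\nu y_\nu y_\nu^*\Big\|.
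\end{align*}
\end{lemma}

\begin{proof}
On $\C^M\otimes\cF_{p,q}$ we have $\Lambda_\sigma(y)=\sum_{u=1}^pJ_u\otimes y_{(u)}$. Here $J_u$ is $J_\sigma/M$ acting on $\C^M$ and the $u$-th row leg, and $y_{(u)}$ is $y$ acting on the $u$-th column leg. For $u\ne v$, the Hilbert--Schmidt norm on the three legs involved gives
\[
\|J_uJ_v\|^2\le M^{-4}\sum\|F_{ij}F_{i'j'}\|_2^2=M^{-1}.
\]
Hence $\|\sum_uJ_u^2\|=\|[J_uJ_v]_{u,v}\|\le\varkappa(\sigma)^2+LM^{-1/2}$.

Assume $\|\sum y_\nu^*y_\nu\|=1$ and expand the left side as a sum over $u,v$. The terms with $u=v$ add up to at most $\sum_uJ_u^2$. Each other term has norm at most $M^{-1/2}$, because $\|\sum y_\nu^*\otimes y_\nu\|\le1$ by the Cauchy--Schwarz inequality. This proves the first bound. For the second, use the factors belonging to $w$, with $J'_\sigma$ and $y^\top$ in place of $J_\sigma$ and $y$.
\end{proof}

In particular, Lemmas \ref{lem:toeplitz} and \ref{lem:gauge} show that $\|Y_\sigma(x)\|_L=O(\|x\|)$. Next, put
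\[
K_{\mu\nu}=\sum_kz^*_{\mu k}w^*_{\nu k},\qquad K'_{\mu\nu}=\sum_iz^*_{i\mu}w^*_{i\nu}.
\]
Let $\cH\subset\cF$ be the common kernel of these operators, let $\cH_{p,q}=\cH\cap\cF_{p,q}$, and let $\Pi$ be the orthogonal projection onto $\cH$. Thus a tensor lies in $\cH_{p,q}$ if it vanishes when a $z$-factor and a $w$-factor are contracted along their row legs, and also when they are contracted along their column legs.

\begin{lemma}\label{lem:harmonic}
If $\|x\|\le1$ and $\Tr\, x=0$, then
\[
\|(1-\Pi)C_\sigma(x)\Pi\|_L=O\big(\varkappa(\sigma)+\varkappa'(\sigma)+\varepsilon_M\big).
\]
\end{lemma}

\begin{proof}
Let $H=M^{-1}\sum_{\mu,\nu}(K_{\mu\nu}^*K_{\mu\nu}+K_{\mu\nu}'^{\,*}K'_{\mu\nu})$, so that $\ker H=\cH$. We first bound its spectral gap, in the manner of \cite{knabe}. On $\cF_{p,q}$, the operator $H$ is a sum of $2pq$ projections. Each one projects onto $M^{-1/2}\sum e_i\otimes e_i$ in the two row legs, or the two column legs, of a $z$-factor and a $w$-factor. Two such projections $e,e'$ commute unless they share exactly one leg. In that case $\|ee'\|=1/M$, and so $ee'+e'e\ge-(e+e')/M$. Each projection shares a leg with fewer than $p+q$ others. Therefore $H^2\ge(1-\frac{p+q}M)H$, and $1-\Pi\le2H$ in degrees at most $L+2$.

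Now let $f\in\C^M\otimes\cH$ be a unit vector of degree at most $L$. Commuting the annihilation operators to the right, and using $\Tr\,x=0$ in the first line, we get
\begin{align*}
K_{\mu\nu}C_\sigma(x)f&=\frac1M\sum_{j,k,l}F_{\mu j}x_{kl}\,w_{jl}w^*_{\nu k}f+\frac1M\sum_{i,k,l}F_{i\nu}x_{kl}\,z_{ik}z^*_{\mu l}f,\\
K'_{\mu\nu}C_\sigma(x)f&=\frac{x_{\mu\nu}}Mf+\Lambda'_\sigma(E_{\nu\mu}x)f+\Lambda_\sigma(xE_{\nu\mu})f.
\end{align*}
Regard each line as a column indexed by $(\mu,\nu)$. The map $\xi\mapsto(F_{ij}\xi)_{i,j}$ has norm $\sqrt M$, so both kernels in the first line have norm at most $M^{-1/2}$. By \eqref{eq:kernel}, this line contributes $O(L^2/M^2)$ to $\langle C_\sigma(x)f,HC_\sigma(x)f\rangle$. In the second line the first term contributes $O(M^{-2})$. Lemma \ref{lem:gauge} bounds the contribution of the other two by $O(\varkappa(\sigma)^2+\varkappa'(\sigma)^2+\varepsilon_M^2)$, since
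\[
\frac1M\sum_{\mu,\nu}E_{\mu\nu}x^*xE_{\nu\mu}=\frac1M\sum_{\mu,\nu}E_{\nu\mu}xx^*E_{\mu\nu}=\tr(x^*x)\le1.\qedhere
\]
\end{proof}

We now relate these operators to a Haar distributed $U\in\cU(M)$. Let $\cP_m\subset L^2(\cU(M))$ consist of the polynomials of degree at most $m$ in the entries of $U$ and $\overline U$. Let $X_\sigma(x)$ be the operator of multiplication by the function $U\mapsto(UxU^*)^\sigma$ on $\C^M\otimes L^2(\cU(M))$.

\begin{prop}\label{prop:model}
There is a unitary $V:\cH_{\le L+2}\to\cP_{L+2}$ that maps $\cH_{\le m}$ onto $\cP_m$ for each $m\le L+2$ and has the following property. For every symmetric $\sigma$ and every contraction $x$ with $\Tr\,x=0$,
\[
V^*X_\sigma(x)V\approx\Pi\,Y_\sigma(x)\qquad\text{on }\C^M\otimes\cH.
\]
\end{prop}

\begin{proof}
Put $(Rf)(U)=f(\sqrt M\,U,\sqrt M\,\overline U)$. The orthogonal complement of $\cH_{p,q}$ in $\cF_{p,q}$ is spanned by multiples of $\sum_kz_{\mu k}w_{\nu k}$ and $\sum_iz_{i\mu}w_{i\nu}$, and $R$ maps these polynomials to constants. By induction on $m$, we get $R\cH_{\le m}=\cP_m$.

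We use the Weingarten formula \cite{cs}: for $\ell\le M$,
\[
\E\prod_{a=1}^\ell U_{i_ak_a}\overline{U_{j_al_a}}=\sum_{\pi,\rho\in S_\ell}\Wg(\pi^{-1}\rho)\prod_{a=1}^\ell\delta_{i_a,j_{\pi(a)}}\delta_{k_a,l_{\rho(a)}},
\]
where $\Wg$ is the convolution inverse of $\pi\mapsto M^{\#\mathrm{cycles}(\pi)}$. Since $\sum_\pi M^{\#\mathrm{cycles}(\pi)-\ell}=\prod_{j<\ell}(1+j/M)$, a Neumann series in $\ell^1(S_\ell)$ shows that
\begin{equation}\label{eq:wg}
\sum_{\pi\in S_\ell}\big|M^\ell\,\Wg(\pi)-\delta_{\pi,e}\big|=O(L^2/M)\qquad(\ell\le L+3).
\end{equation}

Take unit vectors $f\in\cH_{p,q}$ and $g\in\cH_{p',q'}$, and apply the formula to $\langle Rg,Rf\rangle$. The permutation $\pi$ matches row indices and $\rho$ matches column indices. Call a matching \emph{admissible} if none of its pairs lies inside $f$ or inside $g$. By the definition of $\cH$, a term vanishes unless both $\pi$ and $\rho$ are admissible. So distinct spaces $R\cH_{p,q}$ are orthogonal. If $(p,q)=(p',q')$, there are $p!q!$ admissible matchings, and replacing $\Wg$ by $M^{-\ell}\delta_e$ gives $\langle g,f\rangle$. Thus \eqref{eq:wg} yields $\|R^*R-1\|=O(L^2/M)$ on $\cH_{\le L+2}$. We set $V=R(R^*R)^{-1/2}$.

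Next take unit vectors $f\in\C^M\otimes\cH_{p,q}$ and $g\in\C^M\otimes\cH_{p',q'}$. The entries of $UxU^*$ bring in two further letters $U_{ik}$ and $\overline{U_{jl}}$. Admissible matchings exist only if $p'-p=q'-q\in\{-1,0,1\}$. In that case, with $2\ell=p+q+p'+q'+2$,
\begin{equation}\label{eq:expansion}
\langle Rg,X_\sigma(x)Rf\rangle=\frac{M^{\ell-1}}{\sqrt{p!q!p'!q'!}}\sum_{\pi,\rho\ \mathrm{admissible}}\Wg(\pi^{-1}\rho)\,\langle g,(T_\pi\otimes T'_\rho)f\rangle,
\end{equation}
where $T_\pi$ acts on $\C^M$ and the row legs, and $T'_\rho$ acts on the column legs. Up to permutations of legs and identity factors, these operators are as follows.
\begin{itemize}
\item Suppose $p'=p$. The two new letters are matched either with each other, or one with $f$ and one with $g$. Then $T_\pi$ is $1$, $J_\sigma$ or $J'_\sigma$, and $T'_\rho$ is $\Tr\,x=0$, $x$ or $x^\top$. There are $(1+p+q)p!q!$ admissible matchings.
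\item Suppose $p'=p+1$. Both new letters are matched with $g$. Then $T_\pi$ is $\xi\mapsto(F_{ij}\xi)_{i,j}$, and $T'_\rho$ is tensoring with the vector $x$. There are $p'!q'!$ admissible matchings. The case $p'=p-1$ is adjoint to this one.
\end{itemize}
In every case $\|T_\pi\|\,\|T'_\rho\|\le M$, and there are $O(L)\sqrt{p!q!p'!q'!}$ admissible matchings. By \eqref{eq:wg}, replacing $\Wg$ by $M^{-\ell}\delta_e$ changes \eqref{eq:expansion} by $O(L^3/M)$.

After this replacement, \eqref{eq:expansion} is the Wick expansion of $\langle g,Y_\sigma(x)f\rangle$. Indeed, matching both new letters with $g$ gives $C_\sigma(x)$, matching both with $f$ gives $C_\sigma(x^*)^*$, and the two mixed choices give $\Lambda_\sigma(x)$ and $\Lambda'_\sigma(x)$. Each $(p,q)$ interacts with at most three pairs $(p',q')$, so $R^*X_\sigma(x)R\approx\Pi Y_\sigma(x)$. Since $\|Y_\sigma(x)\|_L=O(1)$, we may replace $R$ by $V$.
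\end{proof}

\section{A counting result on partial transposes}\label{sec:count}

\begin{lemma}\label{lem:param}
If $\sigma$ is a partial transpose, $s=s(\sigma)$ and $t=t(\sigma)$, then
\[
\varkappa(\sigma)=\frac1t,\qquad\varkappa'(\sigma)=\frac1s,\qquad
\|\eta_{\id,\sigma}(b)\|\le\frac{\|b\|}t,\qquad\|\eta_{\top,\sigma}(b)\|\le\frac{\|b\|}s.
\]
\end{lemma}

\begin{proof}
The matrix $J_\sigma$ is the tensor product of $s$ times a rank one projection on $\C^\sS\otimes\C^\sS$ with the flip on $\C^\sT\otimes\C^\sT$. So $\|J_\sigma\|=s$. Summing over matrix units gives $\eta_{\id,\sigma}(b)=t^{-1}\,1\otimes(\tr_\sS\,b)^\top$, where $\tr_\sS$ is the normalized partial trace, a contraction. The other two statements follow on replacing $\sigma$ by $\sigma\circ\top$, which exchanges $\sS$ and $\sT$.
\end{proof}

For the maps $\Gamma(b,d)$, the number $\fc(\sigma,\tau)$ is estimated in \cite[Theorem 3.2]{mp2} in terms of least common multiples. To control norms we need a bound on every row of the coincidence set. It comes from the fact that this set is an equivalence relation.

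\begin{thm}\label{thm:count}
Let $\sigma,\tau$ be partial transposes on $[M]^2$. Then
\[
\|\eta_{\sigma,\tau}(1)\|\le\frac{\sqrt{\fc(\sigma,\tau)}}M\qquad\text{and}\qquad
\fc(\sigma,\tau)\ge\frac{M^2}{\min\{t(\sigma)t(\tau),\,s(\sigma)s(\tau)\}}.
\]
\end{thm}

\begin{proof}
Let $\theta_\sigma(i)$ be the component of $i$ in $\sT$, and put $h=\theta_\sigma-\theta_\tau$. We have
\[
\sigma(i,j)=\big(i-\theta_\sigma(i)+\theta_\sigma(j),\ j-\theta_\sigma(j)+\theta_\sigma(i)\big).
\]
So partial transposes preserve $i+j$, and $\sigma(i,j)=\tau(i,l)$ holds if and only if $j=l$ and $h(i)=h(j)$. It follows that
\begin{equation}\label{eq:eta}
[\eta_{\sigma,\tau}(1)]_{jl}=\frac1M\#\{i:\ \sigma(i,j)=\tau(i,l)\}=\frac{\delta_{jl}}M\,\#\{i:\ h(i)=h(j)\}.
\end{equation}
Moreover, $\fc(\sigma,\tau)$ is the sum of the squares of the sizes of the level sets of $h$. This gives the first inequality. The function $h$ takes at most $t(\sigma)t(\tau)$ values. Since $h=(\id-\theta_\tau)-(\id-\theta_\sigma)$, it also takes at most $s(\sigma)s(\tau)$ values. The Cauchy--Schwarz inequality gives the second bound.
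\end{proof}

\section{Main results on strong asymptotic freeness}\label{sec:main}

\subsection{A criterion for reduced free products}
The next lemma is a form of the ping-pong lemma. Closely related statements appear in \cite{rx} and \cite{hasegawa}, and we claim no novelty for it. The short proof given here combines a Schur complement argument, in the spirit of \cite{lehner}, with the linearization idea of \cite{pisier}. We write $P^\perp=1-P$.

\begin{lemma}\label{lem:pingpong}
Let $(\cA_i,\varphi_i)$, $i=1,\dots,m$, be $C^*$-probability spaces with unital representations $\pi_i$ on one Hilbert space $\cK$. Suppose that there are mutually orthogonal projections $P_i$ such that
\begin{equation}\label{eq:pp}
P_i^\perp\pi_i(y)P_i^\perp=\varphi_i(y)P_i^\perp\qquad(y\in\cA_i).
\end{equation}
Then the $\pi_i$ extend to a representation of the reduced free product of the $\cA_i$.
\end{lemma}

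\begin{proof}
It suffices to show that the unital map induced by the $\pi_i$ on the operator system $\sum_i\cA_i$ is completely positive. Indeed, it then extends to a completely positive map on the reduced free product, by Arveson's theorem. The multiplicative domain of the extension contains every $\cA_i$, so the extension is a representation (see \cite{paulsen}).

So let $Z=c+\sum x_i$ be positive and invertible, where $c\in\bM_k$ and $x_i\in\bM_k\otimes\ker\varphi_i$ are self-adjoint. We must show that $c+\sum\pi_i(x_i)\ge0$. Write the free product Hilbert space as $\C\Omega\oplus\bigoplus_iG_i$, where $G_i$ is spanned by the reduced words whose last letter is in $H_i=L^2(\cA_i)\ominus\C1$. The algebras act on the left, so $Z$ has no matrix entries between different $G_i$. Let $Z_i$ be the compression of $Z$ to $\C^k\otimes G_i$, and put
\[
y_i\xi=x_i(\xi\otimes\Omega)\quad(\xi\in\C^k),\qquad h_i=y_i^*Z_i^{-1}y_i,\qquad\delta=c-\sum_ih_i.
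\]
Since $\delta$ is a Schur complement of $Z$, we have $\delta\ge0$.

Now $G_i=H_i\oplus\bigoplus_{j\ne i}G_j\otimes H_i$. The compression of $Z_i$ to the first summand is that of $c+x_i$. Its compression to $G_j\otimes H_i$ is $Z_j\otimes1$, and the entry linking these two summands is $y_j\otimes1$. Eliminate the summands $G_j\otimes H_i$ from the positive matrix $\left(\begin{smallmatrix}h_i&y_i^*\\y_i&Z_i\end{smallmatrix}\right)$. As $c-\sum_{j\ne i}h_j=h_i+\delta$, the Schur complement is
\[
x_i+h_i+\delta\otimes p_i\ge0\qquad\text{on }\C^k\otimes L^2(\cA_i),
\]
where $p_i$ is the projection onto $H_i$. In particular $x_i+h_i+\delta\ge0$ in $\bM_k\otimes\cA_i$.

By \eqref{eq:pp}, the $\pi_i$-invariant subspace generated by $P_i^\perp\cK$ is $L^2(\cA_i)\otimes P_i^\perp\cK$, and $P_i$ acts on it as $p_i\otimes1$. On its orthogonal complement $P_i=1$. The two inequalities above therefore give $\pi_i(x_i)+h_i+\delta\otimes P_i\ge0$. Summing over $i$, we obtain
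\[
c+\sum_i\pi_i(x_i)\ge\delta\otimes\Big(1-\sum_iP_i\Big)\ge0.\qedhere
\]
\end{proof}

Condition \eqref{eq:pp} says that centered elements of $\cA_i$ map the range of $P_i^\perp$ into the range of $P_i$. Hence the compression of a non-empty alternating centered word to the range of $1-\sum P_i$ is zero. Also, \eqref{eq:pp} holds in the following basic example. If $S$ is an isometry, represent $C[-2,2]$, with the semicircle law, by $f\mapsto f(S+S^*)$, and take $P=SS^*$. Then \eqref{eq:pp} holds because $S$ is a multiple of the unilateral shift on the invariant subspace generated by $\ker S^*$.

\subsection{Relations in the limit}\label{sec:limit}
Let $a=(a_1,\dots,a_r)$ generate a $C^*$-probability space $(\cA,\varphi)$. Choose self-adjoint, centered, orthonormal elements $y_1,\dots,y_m$ such that $1,y_1,\dots,y_m$ is a basis of the span of $1$, the $a_j$ and the $a_j^*$. Write $a_j=\varphi(a_j)+\sum_\nu\lambda_{j\nu}y_\nu$. We denote by $a^{\mathrm{sc}}$ the tuple obtained by replacing the $y_\nu$ with free standard semicircular elements.

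In this subsection $x_N$ is a deterministic sequence of tuples that converges strongly to $a$, and $\omega$ is a free ultrafilter on $\mathbb N$. Consider the Hilbert space ultraproduct of the completions of $\C^M\otimes\cF$. Let $\cK$ be the closure in it of the classes of bounded sequences $(f_N)$ with $\deg f_N=O((\log M)^2)$.

Suppose that operators $Z_N$ change degrees by a bounded amount and satisfy $\sup_N\|Z_N\|_L<\infty$. Then they define a bounded operator on $\cK$, which is zero if $\|Z_N\|_L\to0$. Since $(\log M)^2=o(L)$, this construction respects sums, products and adjoints. We drop the index $N$ to denote the resulting operators. In particular, a bounded sequence $b=(b_N)$ of matrices acts on $\cK$ and commutes with $\Pi$; we put $\tr(b)=\lim_\omega\tr(b_N)$.

Let $\cK_0=\Pi\cK$, and let $\cV\subset\cK_0$ consist of the classes of vectors of degree zero. For $y=P(a)$ put $y_N=P(x_N)$, and let $X_\sigma(y)$ be the operator on $\cK_0$ defined by $V^*X_{\sigma_N}(y_N)V$. By Proposition \ref{prop:model} and the strong convergence of $x_N$, this is well defined and extends continuously to $\cA$. The maps $X_\id$ and $X_\top$ are representations of $\cA$ and of its opposite algebra $\cA^{\mathrm{op}}$. The compression to $\cV$ of a polynomial in the operators $X_\sigma(y)$ and $b$ is given by the sequence of expectations of the corresponding random matrices.

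Call a sequence $\sigma=(\sigma_N)$ of symmetric permutations \emph{diffuse} if $\varkappa(\sigma_N)\to0$ and $\varkappa'(\sigma_N)\to0$.

\begin{lemma}\label{lem:relations}
The following hold on $\cK_0$, for all bounded sequences $b$ of matrices.
\begin{itemize}
\item[(i)] There are projections $Q_+,Q_-$, vanishing on $\cV$, such that
\begin{gather*}
Q_\pm bQ_\pm=\tr(b)Q_\pm,\qquad Q_+bQ_-=0,\\
Q_+^\perp X_\id(y)Q_+^\perp=\varphi(y)Q_+^\perp,\qquad Q_-^\perp X_\top(y)Q_-^\perp=\varphi(y)Q_-^\perp\qquad(y\in\cA).
\end{gather*}
\item[(ii)] For diffuse $\sigma$ there are isometries $S_{\sigma,1},\dots,S_{\sigma,m}$, with ranges orthogonal to $\cV$, such that $X_\sigma(y_\nu)=S_{\sigma,\nu}+S_{\sigma,\nu}^*$. For diffuse $\sigma,\tau$,
\[
S_{\sigma,\mu}^*\,b\,S_{\tau,\nu}=\delta_{\mu\nu}\,\eta_{\sigma,\tau}(b).
\]
\item[(iii)] If $\eta_{\id,\sigma}(b)=0$, then $Q_+bS_{\sigma,\nu}=0$. If $\eta_{\top,\sigma}(b)=0$, then $Q_-bS_{\sigma,\nu}=0$.
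\end{itemize}
\end{lemma}

\begin{proof}
For centered $y=P(a)$ we may replace $y_N$ by $y_N-\tr(y_N)$. Proposition \ref{prop:model} then gives $X_\sigma(y)=\Pi Y_\sigma(y)\Pi$.

(i) By Lemma \ref{lem:toeplitz}(ii), $\alpha$ and $\beta$ are isometries on $\cK$. By Lemma \ref{lem:gauge}, $\Lambda'_\id$ and $\Lambda_\top$ vanish on $\cK$. So $\alpha\alpha^*=\Lambda_\id(1)-\Lambda'_\id(1)$ is represented by
\[
\frac1M\sum_{i,j}E_{ij}\otimes\sum_k\big(z_{ik}z_{jk}^*-w_{jk}w_{ik}^*\big).
\]
The inner sums generate the action of $\cU(M)$ on the row legs in which $g$ acts on $z$ and $\overline g$ acts on $w$. This unitary action preserves $\cH$, so $\alpha\alpha^*$ commutes with $\Pi$. By symmetry so does $\beta\beta^*$. Let $Q_+$ and $Q_-$ be the restrictions of $\alpha\alpha^*$ and $\beta\beta^*$ to $\cK_0$. The first line of relations is Lemma \ref{lem:toeplitz}(ii). For centered $y$, \eqref{eq:factor} gives $Y_\id(y)=\alpha y\tilde\beta+\tilde\beta^*y\alpha^*+\alpha y\alpha^*$, whose compression by $1-\alpha\alpha^*$ is zero. The same argument applies to $Y_\top(y)$.

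(ii) For diffuse $\sigma$, the operators $\Lambda_\sigma(y)$ and $\Lambda'_\sigma(y)$ vanish by Lemma \ref{lem:gauge}, and $C_\sigma(y_\nu)$ leaves $\cK_0$ invariant by Lemma \ref{lem:harmonic}. Let $S_{\sigma,\nu}$ be its restriction to $\cK_0$, and apply Lemma \ref{lem:toeplitz}(i).

(iii) This is Lemma \ref{lem:toeplitz}(iii).
\end{proof}

\subsection{Partial transposes}
For $t\in\mathbb N$, let $e_{uv}$ be the matrix units of $\bM_t$. In the reduced free product $\cA*\bM_t$ put
\[
a^{[t]}=\Big(\sum_{u,v}e_{uv}\,a_j\,e_{uv}\Big)_{j=1}^r.
\]
Let $a^{\mathrm{op}}$ denote the tuple $a$, regarded in $\cA^{\mathrm{op}}$.

\begin{thm}\label{thm:main}
Under the hypotheses of the Theorem in the Introduction, conditions $(1)$, $(2)$ and $(3)$ are equivalent. If they hold and $a$ is the limit of $A_N$, then the limit of $A_N^{\sigma_{k,N}}$ is
\begin{itemize}
\item[(a)] $a^{[t]}$, if $t(\sigma_{k,N})\to t<\infty$;
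\item[(b)] $(a^{\mathrm{op}})^{[s]}$, if $s(\sigma_{k,N})\to s<\infty$;
\item[(c)] $a^{\mathrm{sc}}$, if both dimensions tend to infinity.
\end{itemize}
\end{thm}

\begin{proof}
It is clear that (1) implies (2). Assume (2), and choose $j$ such that $a_j$ is not a scalar. Let $B$ be the matrix $A_{j,N}-\tr(A_{j,N})$, replaced by $0$ on the event $\|A_{j,N}\|>\|a_j\|+1$. It is bounded, traceless and unitarily invariant. By Schur's lemma,
\begin{equation}\label{eq:cov}
\E\big[B_{il}\overline{B_{i'l'}}\big]=\frac{\E\,\Tr(BB^*)}{M^2-1}\Big(\delta_{ii'}\delta_{ll'}-\frac{\delta_{il}\delta_{i'l'}}M\Big).
\end{equation}
For two members $\sigma,\tau$ of the family with different indices, this gives
\[
\E\,\tr\big(B^\sigma(B^\tau)^*\big)=\E\,\tr(BB^*)\cdot\frac{\fc(\sigma,\tau)-1}{M^2-1}.
\]
We have $|\tr(B^\sigma(B^\tau)^*)|\le\tr(BB^*)$, so bounded convergence applies. The left side tends to $0$ by (2), while $\E\,\tr(BB^*)$ has a positive limit. Thus (3) holds.

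Now assume (3). By Theorem \ref{thm:as} below, it suffices to prove two facts in the setting of Section \ref{sec:limit}. First, the operators $X_{\sigma_k}(a_j)$ define a representation of the reduced free product of the stated limits. Second, compression to $\cV$ gives the free product trace.

By the second inequality of Theorem \ref{thm:count}, at most one member of the family is of type (a), and at most one is of type (b). Denote these by $\sigma_+$ and $\sigma_-$, if they occur. The others are diffuse by Lemma \ref{lem:param}.

\emph{Step 1: the factors of types} (a) \emph{and} (b). For large $N$ we have $X^{\sigma_+}=\sum e_{uv}Xe_{uv}$, where $e_{uv}$ acts on the factor $\C^\sT\cong\C^t$. By Lemma \ref{lem:relations}(i), we can apply Lemma \ref{lem:pingpong} to $\cA$ and $\bM_t$, with the projections $Q_+$ and $Q_+^\perp$. We get a representation $\pi_+$ of $\cA*\bM_t$ on $\cK_0$ that sends $a^{[t]}$ to $X_{\sigma_+}(a)$.

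Let $P_+$ be the projection onto the closed span of $\bM_tQ_+\cK_0$. It commutes with $\bM_t$, dominates $Q_+$, and vanishes on $\cV$. Consider a word $b_0c_1b_1\cdots c_kb_k$ with $k\ge1$, where the $c_i\in\cA$ are centered, $b_i\in\bM_t$, and $b_1,\dots,b_{k-1}$ are centered. Each $c_i$ maps the range of $Q_+^\perp$ into that of $Q_+$, and each centered $b_i$ does the reverse. So the word maps the range of $P_+^\perp$ into that of $P_+$. Therefore
\[
P_+^\perp\pi_+(y)P_+^\perp=\pi_+(\mathcal E(y))P_+^\perp\qquad(y\in\cA*\bM_t),
\]
where $\mathcal E$ is the trace preserving conditional expectation onto $\bM_t$.

We claim that $\mathcal E$ takes scalar values on $\cA_+=C^*(1,a^{[t]})$. Let $g\in\bM_t$ be unitary. There is a trace preserving automorphism $\gamma$ of $\cA*\bM_t$ that fixes $\bM_t$ and sends $c\in\cA$ to $g^*cg$. It satisfies $\mathcal E\gamma=\mathcal E$. The identity
\[
\sum e_{uv}\,g^*cg\,e_{uv}=g^\top\Big(\sum e_{uv}\,c\,e_{uv}\Big)\overline g
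\]
shows that $\gamma(y)=g^\top y\,\overline g$ for $y\in\cA_+$. Hence $\mathcal E(y)=g^\top\mathcal E(y)\overline g$ for all $g$, which proves the claim. So $(\cA_+,\pi_+,P_+)$ satisfies \eqref{eq:pp}.

For $\sigma_-$ we have $X^{\sigma_-}=\sum e_{uv}X^\top e_{uv}$, where now $e_{uv}$ acts on $\C^\sS$. The same construction, with $\cA^{\mathrm{op}}$, $X_\top$ and $Q_-$, gives a triple $(\cA_-,\pi_-,P_-)$ satisfying \eqref{eq:pp}.

\emph{Step 2: the factors of type} (c). For each diffuse member $\sigma$ and each $\nu$, take the semicircular factor generated by $S_{\sigma,\nu}+S^*_{\sigma,\nu}$, with the projection $S_{\sigma,\nu}S_{\sigma,\nu}^*$.

\emph{Step 3: orthogonality.} Since $Q_+bQ_-=0$ for every $b$, we have $P_+P_-=0$. For diffuse $\sigma$, Lemma \ref{lem:param} gives $\eta_{\id,\sigma}(b)=\eta_{\top,\sigma}(b)=0$ for every $b$. So $P_\pm S_{\sigma,\nu}=0$ by Lemma \ref{lem:relations}(iii). For distinct diffuse members $\sigma,\tau$, condition (3) and Theorem \ref{thm:count} give $\eta_{\sigma,\tau}(1)=0$. By Lemma \ref{lem:relations}(ii), the isometries $S_{\sigma,\nu}$ have mutually orthogonal ranges.

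Thus all the projections are mutually orthogonal, and all vanish on $\cV$. Lemma \ref{lem:pingpong} and the remark after it give the two required facts.
\end{proof}

By \cite[Theorem 3.2]{mp2}, condition (3) for $\Gamma(b,d)$ and $\Gamma(b',d')$ says that $\mathrm{lcm}(d,d')/\min\{d,d'\}\to\infty$. The case $n=1$ of Theorem \ref{thm:main} already has the following consequence.

\begin{cor}
Let $A_N$ be self-adjoint and unitarily invariant, with non-scalar almost sure strong limit $a$. If $b_N\to\infty$ and $d_N\to\infty$, then the extreme eigenvalues of $A_N^{\Gamma(b_N,d_N)}$ converge almost surely to
\[
\varphi(a)\pm2\sqrt{\varphi(a^2)-\varphi(a)^2}.
\]
\end{cor}

For Wishart matrices with ratio $c$, the lower edge is $c-2\sqrt c$, which gives the threshold $c=4$ of \cite{aubrun}. For a uniformly random projection of rank $\lfloor cM\rfloor$, with $0<c<1$, the partial transpose is eventually positive if $c>4/5$, and eventually not positive if $c<4/5$.

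\subsection{Other permutations and deterministic matrices}

\begin{thm}\label{thm:general}
Let $A_N$ be a unitarily invariant tuple with almost sure strong limit $a$, and let $B_N$ be a strongly convergent deterministic tuple. Let $\sigma_1,\dots,\sigma_n$ be diffuse sequences of symmetric permutations. Suppose that
\[
\|\eta_{\rho,\tau}(P(B_N))\|\to0
\]
for all $*$-polynomials $P$ and any two different members $\rho,\tau$ of the list $\id,\top,\sigma_1,\dots,\sigma_n$. Then $B_N,A_N,A_N^\top,A_N^{\sigma_1},\dots,A_N^{\sigma_n}$ are almost surely strongly asymptotically free, and each $A_N^{\sigma_k}$ converges to a copy of $a^{\mathrm{sc}}$.
\end{thm}

\begin{proof}
The $C^*$-algebra $\cB$ generated by the limit of $B_N$ acts on $\cK_0$. Let $P_\lambda$ run over $Q_+$, $Q_-$ and the projections $S_{\sigma_k,\nu}S_{\sigma_k,\nu}^*$. Lemma \ref{lem:relations} gives $P_\lambda bP_{\lambda'}=\delta_{\lambda\lambda'}\tr(b)P_\lambda$ for $b\in\cB$. So the $P_\lambda$ are mutually orthogonal, and $\cB$ satisfies \eqref{eq:pp} with the projection $1-\sum P_\lambda$. Lemma \ref{lem:pingpong} yields a representation of the reduced free product.

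Consider an alternating centered word with at least one letter outside $\cB$. Delete its first and last letters if they belong to $\cB$. What remains maps $\cV$ into the range of some $P_\lambda$. Since $\cV$ is invariant under $\cB$ and orthogonal to that range, the original word has compression zero to $\cV$. So the expected traces converge along $\omega$ to the free product trace, and Theorem \ref{thm:as} applies.
\end{proof}

\begin{cor}\label{cor:common}
Let $M_N=d_{1,N}\cdots d_{k,N}$, where each $d_{i,N}$ has a limit in $\mathbb N\cup\{\infty\}$, and let $A_N$ be as in Theorem \ref{thm:general}. Then the $2^k$ partial transposes of $A_N$ for this decomposition converge jointly and strongly, almost surely. If all $d_{i,N}\to\infty$, then they and any strongly convergent deterministic tuple are almost surely strongly asymptotically free.
\end{cor}

\begin{proof}
For $I\subseteq\{1,\dots,k\}$, let $\sigma_I$ transpose the factors in $I$. Reindexing the sum that defines $\eta$ shows that $\eta_{\sigma_I,\sigma_{I'}}=\eta_{\id,\sigma_{I\triangle I'}}$. By Lemma \ref{lem:param}, the norm of this map tends to $0$ whenever $I\triangle I'$ contains a factor of unbounded dimension.

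Let $I_\infty$ be the set of such factors. Theorem \ref{thm:general} applies to the $\sigma_I$ with $\emptyset\ne I\subsetneq I_\infty$ and to any strongly convergent $B_N$. This proves the second statement. For the first, let $B_N$ consist of the matrix units of the bounded factors. Every partial transpose of $A_N$ is then a fixed polynomial in $B_N$ and one of $A_N$, $A_N^\top$, $A_N^{\sigma_I}$.
\end{proof}

Theorem \ref{thm:main} and Corollary \ref{cor:common} might suggest that partial transposes never produce outliers. The next example shows that they can. We use the concentration inequality of \cite{mm}: a real $\lambda$-Lipschitz function on $\cU(M)^r$, for the $\ell^2$-sum of the Hilbert--Schmidt metrics, exceeds its mean by $u$ with probability at most $\exp(-Mu^2/12\lambda^2)$.

\begin{prop}\label{prop:outlier}
Let $M_N=6K_N$ with $3\nmid K_N$. For $d=2,3$ let $\sigma_d=\Gamma(M/d,d)$, and let $\tau_d$ be the left partial transpose with $d\times d$ blocks of size $M/d$. There is a unitarily invariant, almost surely strongly convergent tuple $A_N$ such that, almost surely, no subsequence of $(A_N^{\sigma_2},A_N^{\sigma_3},A_N^{\tau_2},A_N^{\tau_3})$ converges strongly.
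\end{prop}

\begin{proof}
Let $x$ be self-adjoint with eigenvalues $2$ and $-1$, of multiplicities $M/3$ and $2M/3$. Then $\tr\,x=0$ and $\tr\,x^2=\tr\,x^3=2$. Let $A_1,\dots,A_r$ be independent copies of $A=UxU^*$. This tuple converges strongly by \cite{cm}. All errors $o(1)$ below are in operator norm.

For the pair $\tau_3,\tau_2$, the function $h$ of Theorem \ref{thm:count} takes the values $0,0,2K,-K,K,K$ on the six consecutive intervals of length $K$. Let $p$ be the diagonal projection onto the indices in $[2K,4K)$. By \eqref{eq:cov} and \eqref{eq:eta},
\[
\E[A^{\tau_3}A^{\tau_2}]=2\eta_{\tau_3,\tau_2}(1)+o(1)=\tfrac23-\tfrac13p+o(1).
\]

Next write $A^{\sigma_3}=\sum e_{uv}Ae_{uv}$ and $A^{\sigma_2}=\sum f_{uv}Af_{uv}$, with the matrix units of $1\otimes\bM_3$ and $1\otimes\bM_2$ indexed from $0$. For bounded $b,b'$, the Weingarten formula gives $\E[AbAb'A]=2\tr(b)\tr(b')+o(1)$. Put $\Theta(f)=\sum\tr(e_{uv}f)e_{uv}$. Counting residues modulo $6$, we find
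\[
\Theta(f_{00})=\Theta(f_{11})=\tfrac16,\qquad\Theta(f_{10})=\Theta(f_{01})^*=\tfrac16(e_{01}+e_{12}).
\]
Hence, with $e=e_{02}+e_{20}$,
\[
\E[A^{\sigma_3}A^{\sigma_2}A^{\sigma_3}]=2\sum_{u,v}\Theta(f_{uv})^2+o(1)=\tfrac19+\tfrac1{18}e+o(1).
\]

So the polynomials
\[
\hat p=2-\frac3r\sum_{k=1}^rA_k^{\tau_3}A_k^{\tau_2},\qquad
\hat e=\frac{18}r\sum_{k=1}^rA_k^{\sigma_3}A_k^{\sigma_2}A_k^{\sigma_3}-2
\]
have expectations $p+o(1)$ and $e+o(1)$. Their matrix coefficients between unit vectors are $O(r^{-1/2})$-Lipschitz on $\cU(M)^r$. Take a union bound over pairs of vectors from a $\frac14$-net of the unit sphere, of size at most $9^{2M}$. If $r$ is a large enough constant, it follows that almost surely $\|\hat p-p\|\le0.01$ and $\|\hat e-e\|\le0.01$ for large $N$.

Neither $2K$ nor $4K$ is divisible by $3$, so the commutator $[p,e]$ has rank $4$ and norm $1$. Thus $[\hat p,\hat e]$ has norm at least $0.95$, while all but four of its singular values are at most $0.05$. In any limit with a faithful trace, the corresponding polynomial has norm at most $0.05$. This rules out strong convergence along every subsequence.
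\end{proof}

In this example the matrices are uniformly bounded and their traces concentrate. So they do converge in distribution, almost surely, along a subsequence.

\section{Norms, fluctuations and almost sure convergence}\label{sec:as}

It remains to return from $\cK_0$ to random matrices. Fix sequences $\sigma_1,\dots,\sigma_n$ of symmetric permutations and a bounded deterministic tuple $B_N$, possibly empty. For a tuple $x$ of matrices put $Z_N(x)=(x^{\sigma_1},\dots,x^{\sigma_n},B_N)$.

\begin{thm}\label{thm:as}
Let $a$ and $y$ be tuples in $C^*$-probability spaces, and let $\psi$ be the trace of the space containing $y$. Suppose that the following holds along every subsequence, for every deterministic $x_N$ converging strongly to $a$ and every free ultrafilter $\omega$. If $Z$ is the tuple of operators on $\cK_0$ defined by $Z_N(Ux_NU^*)$, then for all $*$-polynomials $P$,
\[
\|P(Z)\|\le\|P(y)\|\qquad\text{and}\qquad\lim_\omega\E\,\tr P(Z_N(Ux_NU^*))=\psi(P(y)).
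\]
Then $Z_N(A_N)$ converges strongly to $y$, almost surely, whenever $A_N$ is unitarily invariant and converges strongly to $a$ almost surely.
\end{thm}

\begin{proof}
Fix $P$ and $\varepsilon>0$. Let $D_N$ be the set of tuples $x$ for which
\[
\|P(Z_N(x))\|>\|P(y)\|+\varepsilon\qquad\text{or}\qquad|\tr P(Z_N(x))-\psi(P(y))|>\varepsilon.
\]
We first show that, for deterministic $x_N$ converging strongly to $a$,
\begin{equation}\label{eq:bad}
\mathbb P(Ux_NU^*\in D_N)=O(M^{-2}).
\end{equation}

Write $P_N=P(Z_N(Ux_NU^*))$ and $k=\lfloor(\log M)^2\rfloor$. Let $\rho_N$ be the larger of the norms of multiplication by $P_N$ and by $P_N^*$ on $\C^M\otimes\cP_{4k\deg P}$. Choosing vectors that attain these norms, we see that $\lim_\omega\rho_N\le\|P(Z)\|$. As $\omega$ is arbitrary, $\limsup\rho_N\le\|P(y)\|$. Each multiplication raises the degree by at most $2\deg P$, so
\[
\E\|P_N\|^{2k}\le\sum_{i\in[M]}\big\langle e_i\otimes1,(P_N^*P_N)^k(e_i\otimes1)\big\rangle\le M\rho_N^{2k}.
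\]
Markov's inequality gives $\mathbb P(\|P_N\|>\|P(y)\|+\varepsilon)=O(M^{-2})$. The same estimate shows that each fixed moment of the norm of each member of $Z_N(Ux_NU^*)$ is bounded.

Entry permutations preserve the Hilbert--Schmidt norm. Hence the gradient of $\tr P_N$ on $\cU(M)$ has length at most $M^{-1/2}$ times a fixed polynomial in the norms just mentioned. The Poincar\'e inequality $\mathrm{Var}(f)\le CM^{-1}\E\|\nabla f\|^2$ on $\cU(M)$, a consequence of the logarithmic Sobolev inequality in \cite{mm}, gives $\mathrm{Var}(\tr P_N)=O(M^{-2})$. By hypothesis $\E\,\tr P_N\to\psi(P(y))$, and Chebyshev's inequality completes the proof of \eqref{eq:bad}.

Now let $A_N$ be random. Enumerate the $*$-polynomials with coefficients in $\mathbb Q[i]$. Let $G_N(m)$ be the set of tuples $x$ at which the traces and the norms of the first $m$ polynomials are within $1/m$ of their values at $a$. There is an $m$ such that
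\[
\mathbb P(UxU^*\in D_N)\le M_N^{-3/2}\qquad\text{for all }N\ge m\text{ and }x\in G_N(m).
\]
Otherwise we could choose a strongly convergent subsequence that contradicts \eqref{eq:bad}. The set $G_N(m)$ is invariant under conjugation, so unitary invariance gives $\mathbb P(A_N\in G_N(m)\cap D_N)\le M_N^{-3/2}$. This is summable, because $M_N$ is strictly increasing. Almost surely $A_N\in G_N(m)$ for large $N$. By the Borel--Cantelli lemma, almost surely $A_N\notin D_N$ for large $N$.

Letting $P$ and $\varepsilon$ run over countable dense sets, we obtain almost sure convergence of all traces, together with $\limsup\|P(Z_N(A_N))\|\le\|P(y)\|$. The reverse inequality for the lower limit follows from the convergence of traces, because $\psi$ is faithful and so $\|P(y)\|=\lim_k\psi\big((P(y)^*P(y))^k\big)^{1/2k}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{anv} O. Arizmendi, I. Nechita, C. Vargas, On the asymptotic distribution of block-modified random matrices, \textit{J. Math. Phys.} 57 (2016), 015216.

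\bibitem{aubrun} G. Aubrun, Partial transposition of random states and non-centered semicircular distributions, \textit{Random Matrices Theory Appl.} 1 (2012), 1250001.

\bibitem{bbvh} A. S. Bandeira, M. T. Boedihardjo, R. van Handel, Matrix concentration inequalities and free probability, \textit{Invent. Math.} 234 (2023), 419--487.

\bibitem{bknpw} A. S. Bandeira, D. Kunisky, P. Nizi\'c-Nikolac, L. Pesenti, R. Wang, Matrix concentration and equivalent operators on Fock spaces, arXiv:2610.01982.

\bibitem{bn} T. Banica, I. Nechita, Asymptotic eigenvalue distributions of block-transposed Wishart matrices, \textit{J. Theoret. Probab.} 26 (2013), 855--869.

\bibitem{cm} B. Collins, C. Male, The strong asymptotic freeness of Haar and deterministic matrices, \textit{Ann. Sci. \'Ec. Norm. Sup\'er.} 47 (2014), 147--163.

\bibitem{cs} B. Collins, P. \'Sniady, Integration with respect to the Haar measure on unitary, orthogonal and symplectic group, \textit{Comm. Math. Phys.} 264 (2006), 773--795.

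\bibitem{fs} M. Fukuda, P. \'Sniady, Partial transpose of random quantum states: exact formulas and meanders, \textit{J. Math. Phys.} 54 (2013), 042202.

\bibitem{ht} U. Haagerup, S. Thorbj{\o}rnsen, A new application of random matrices: $\mathrm{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group, \textit{Ann. of Math.} 162 (2005), 711--775.

\bibitem{hasegawa} K. Hasegawa, Bass--Serre trees of amalgamated free product $C^*$-algebras, \textit{Int. Math. Res. Not.} (2019).

\bibitem{knabe} S. Knabe, Energy gaps and elementary excitations for certain VBS-quantum antiferromagnets, \textit{J. Stat. Phys.} 52 (1988), 627--638.

\bibitem{lehner} F. Lehner, Computing norms of free operators with matrix coefficients, \textit{Amer. J. Math.} 121 (1999), 453--486.

\bibitem{mm} E. Meckes, M. Meckes, Spectral measures of powers of random matrices, \textit{Electron. Commun. Probab.} 18 (2013), no. 78.

\bibitem{mp-t} J. A. Mingo, M. Popa, Freeness and the transposes of unitarily invariant random matrices, \textit{J. Funct. Anal.} 271 (2016), 883--921.

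\bibitem{mp1} J. A. Mingo, M. Popa, Freeness and the partial transposes of Wishart random matrices, \textit{Canad. J. Math.} 71 (2019), 659--681.

\bibitem{mp2} J. A. Mingo, M. Popa, The partial transpose and asymptotic free independence for Wishart random matrices: Part II, arXiv:2005.04348.

\bibitem{mp3} J. A. Mingo, M. Popa, On partial transposes of unitarily invariant random matrices, arXiv:2304.07430.

\bibitem{mps1} J. A. Mingo, M. Popa, K. Szpojankowski, Asymptotic $*$-distribution of permuted Haar unitary matrices, arXiv:2006.05408.

\bibitem{mps2} J. A. Mingo, M. Popa, K. Szpojankowski, On the partial transpose of a Haar unitary matrix, arXiv:2105.04076.

\bibitem{nechita} I. Nechita, On the separability of unitarily invariant random quantum states: the unbalanced regime, arXiv:1802.00067.

\bibitem{np} I. Nechita, S.-J. Park, Tensor free probability theory: asymptotic tensor freeness and central limit theorem, arXiv:2504.01782.

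\bibitem{py} G. Park, S.-G. Youn, A central limit theorem for partial transposes of multipartite Wishart matrices, arXiv:2405.02822.

\bibitem{paulsen} V. Paulsen, \emph{Completely Bounded Maps and Operator Algebras}, Cambridge University Press, 2002.

\bibitem{pisier} G. Pisier, A simple proof of a theorem of Kirchberg and related results on $C^*$-norms, \textit{J. Operator Theory} 35 (1996), 317--335.

\bibitem{rx} \'E. Ricard, Q. Xu, Khintchine type inequalities for reduced free products and applications, \textit{J. Reine Angew. Math.} 599 (2006), 27--59.

\bibitem{shl} D. Shlyakhtenko, Failure of strong convergence of matrices with fermionic entries, arXiv:2606.28648.

\end{thebibliography}

\end{document}
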